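\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cat}{\mathsf{G}}
\newcommand{\up}[1]{\textsuperscript{\cite{#1}}}
\allowdisplaybreaks
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Classical moduli hair at $O(\alpha'^2)$ for arbitrary rotation}\\[.4in]
{\bf Abstract}
\end{center}
\noindent
We study rotating dyonic black holes with dilaton, moduli and axion hair at second order in $\alpha'$, without expanding in the spin. We obtain in closed form their scalar charges, their entropy and the shift of the extremality bound, and for neutral holes also the scalar dipole moments. For the heterotic Kerr black hole the bound moves to $J/M^2=1+(3\Cat+2)\alpha'^2/(64M^4)$, where $\Cat$ is Catalan's constant.

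\vspace{.4in}

At distances large compared with the string length, string theory describes gravity by Einstein's action supplemented with massless scalars and higher-curvature terms. In four dimensions the first such terms are the Gauss-Bonnet and Pontryagin densities. They affect the dynamics only because their coefficients depend on the scalars: on the dilaton and its axion at tree level, and on the moduli at one loop\up{AGN}. The response of a neutral black hole therefore comes in two stages. At $O(\alpha')$ it acquires scalar hair while its Einstein-frame metric is unchanged. At $O(\alpha'^2)$ the hair acts on itself and on the geometry, and only then does the relation between mass, spin and temperature depart from that of Kerr.

The first stage has a long history\up{CKO,MS}. Kanti and Tamvakis\up{KT} included the moduli and computed the $l=0,1$ harmonics of the $O(\alpha')$ hair of a rotating dyon. The first-order scalar charge of Kerr was later shown to be proportional to the temperature\up{PS,CR1}. Very recently Hu, Pang and Saskowski\up{HPS} summed all the harmonics into elementary functions and deduced the $O(\alpha')$ Kerr-Sen solution. They used a generating function introduced for higher-curvature gravity without scalars (their ref.~14; for that setting see also ref.~\cite{LiHY}). The second stage has, to our knowledge, been reached only by series in the spin\up{CR1,CR2}, by numerical solutions\up{LCY,LHY}, or through near-horizon geometries\up{NH}, which do not determine the mass. In particular, Cano and Ruip\'erez\up{CR2} extrapolated a series of order forty to estimate $J/M^2\approx1+0.043\,\alpha'^2/M^4$ for the extremal heterotic black hole, and left the precise value open.

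In this article we treat the second stage exactly in the spin, for a class of actions that contains the one of ref.~\cite{KT}. We first reduce the $O(\alpha'^2)$ charges, dipole moments and entropy to integrals bilinear in the first-order hair and its source. We then evaluate all of these integrals from a single differential identity, eq.~(\ref{key}), which is the main new step. The results are eqs.~(\ref{S}), (\ref{D}), (\ref{P}) and (\ref{ext}), with the functions of the spin given in (\ref{KN}) and (\ref{Ip})--(\ref{Vm}). We do not need, and do not construct, the complete second-order metric and field profiles.

Let us take, with $G_N=1$ and signature $(-+++)$, the Lagrangian
\begin{equation}
16\pi\mathcal{L}=R-\tfrac12h_{ij}\,\partial\phi^i\!\cdot\partial\phi^j
+\alpha'\left(f_1\mathcal{G}+f_2\mathcal{P}+f_3F^2+f_4F\tilde F\right).
\label{L}
\end{equation}
Here $\mathcal{G}$ is the Gauss-Bonnet density, $\mathcal{P}=R_{\mu\nu\rho\sigma}\tilde R^{\mu\nu\rho\sigma}$, duals are formed with $\frac12\epsilon_{\mu\nu\rho\sigma}$, and $F$ is Abelian. The positive metric $h_{ij}$ and the couplings $f_1,\dots,f_4$ are arbitrary smooth functions of the scalars, with $f_3<0$. The model of ref.~\cite{KT} has a dilaton $\phi$, a modulus $\phi_T$ and their axions, with $h=\mathrm{diag}(1,e^{-2\phi},3,3e^{-2\phi_T})$, and each coupling is a tree-level term plus a threshold function. All our statements refer to (\ref{L}). As usual, a solution means a formal series in $\alpha'$ about a non-extremal black hole. It is stationary, axisymmetric, regular on the horizon and asymptotically flat, with $\phi^i\to\phi^i_0$.

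In terms of $f=f_1-if_2$ and $\hat f=f_3-if_4$ the scalar equations read
\begin{equation}
h_{ij}\left(\Box\phi^j+\Gamma^j_{kl}\,\partial\phi^k\!\cdot\partial\phi^l\right)
=-\alpha'\,\re\!\left[\partial_if\,(\mathcal{G}+i\mathcal{P})+\partial_i\hat f\,(F^2+iF\tilde F)\right].
\label{eom}
\end{equation}
If the couplings were frozen at $\phi_0$, the solution would be the Kerr-Newman dyon with $Q=Q_e+iQ_m$ and
\begin{equation}
a=\frac JM,\qquad q^2=-\alpha'f_3|Q|^2,\qquad r_H=M+\sqrt{M^2-a^2-q^2}.
\end{equation}
As in ref.~\cite{KT}, $q^2$ counts as $O(\alpha')$, so the zeroth-order metric is that of Kerr. We use Boyer-Lindquist coordinates with $x=\cos\theta$ and $\zeta=r-iax$. With a suitable orientation,
\begin{equation}
\sqrt{-g}=\zeta\bar\zeta,\qquad
\mathcal{G}+i\mathcal{P}=\frac{48M^2}{\zeta^6},\qquad
F^2+iF\tilde F=-\frac{2Q^2}{\zeta^4}.
\end{equation}
The spin $0<\chi<1$ will appear through
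\begin{equation}
\chi=\frac aM=\sin\vartheta,\qquad\sigma=\cos\vartheta,\qquad t=\tan\frac\vartheta2,\qquad
\lambda=\frac12\ln\frac{1+\sigma}{2\sigma^2}.
\end{equation}

In profiles and integrals we measure lengths in units of $M$, so that $a=\chi$ and the Kerr horizons lie at $r_\pm=1\pm\sigma$. Define
\begin{equation}
L=\partial_r(r-r_+)(r-r_-)\partial_r+\partial_x(1-x^2)\partial_x,\qquad
\langle\psi\rangle=\frac12\int_{r_+}^\infty\!dr\int_{-1}^1\!dx\,\psi .
\end{equation}
On stationary axisymmetric functions $\Box=L/(\zeta\bar\zeta)$. For regular functions that fall off as $1/r$, integration by parts gives
\begin{equation}
-\langle\psi_1L\psi_2\rangle=\left\langle(r-r_+)(r-r_-)\,\partial_r\psi_1\partial_r\psi_2+(1-x^2)\,\partial_x\psi_1\partial_x\psi_2\right\rangle .
\label{green}
\end{equation}
Hence $L$ is symmetric and has no zero mode among them. The first-order hair is thus
\begin{equation}
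\phi^i-\phi^i_0=\frac{\alpha'}{M^2}\,\re\big(u^i\Psi+v^i\hat\Psi\big),\qquad
u_i=4\,\partial_if,\qquad v_i=-Q^2\partial_i\hat f,
\label{first}
\end{equation}
where couplings are evaluated at $\phi_0$, indices are contracted with $h_{ij}$, and $\Psi,\hat\Psi$ are the unique regular decaying solutions of
\begin{equation}
-L\Psi=\cJ\equiv\frac{12\bar\zeta}{\zeta^5},\qquad
-L\hat\Psi=\hat\cJ\equiv\frac{2\bar\zeta}{\zeta^3}.
\end{equation}
Differentiation shows that $\hat\Psi=1/\zeta$.

The second order is controlled by the gradient energy of this hair,
\begin{align}
\cE&\equiv\left\langle\re(u^i\Psi+v^i\hat\Psi)\,\re(u_i\cJ+v_i\hat\cJ)\right\rangle\nonumber\\
&=\tfrac12\,\re\big[u\!\cdot\!\bar u\,I_++u\!\cdot\!u\,I_-+2u\!\cdot\!\bar v\,K_++2u\!\cdot\!v\,K_-+v\!\cdot\!\bar v\,N_++v\!\cdot\!v\,N_-\big].
\label{E}
\end{align}
Here $I_-=\langle\Psi\cJ\rangle$, $K_-=\langle\hat\Psi\cJ\rangle$ and $N_-=\langle\hat\Psi\hat\cJ\rangle$, while $I_+,K_+,N_+$ are the same integrals with the first factor conjugated. All six are real, because conjugation amounts to $x\to-x$.

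To see how $\cE$ enters we use a standard relation of black hole thermodynamics\up{RS,CLR}. If $\mathcal{L}$ depends on a parameter $\varepsilon$, the entropy $S$ and temperature $T$ obey
\begin{equation}
T\,\frac{\partial S}{\partial\varepsilon}=\int d^3x\,\sqrt{-g}\,\frac{\partial\mathcal{L}}{\partial\varepsilon}
\label{var}
\end{equation}
at fixed $M$, $J$, $\phi_0$ and conserved gauge charges, the integral running over the exterior. The reason is that the Euclidean action is stationary at fixed potentials, so that only its explicit dependence on $\varepsilon$ contributes, and $S$ is its Legendre transform.

Replace each coupling $f_n(\phi)$ by $f_n(\phi_0)+\varepsilon[f_n(\phi)-f_n(\phi_0)]$. The conserved gauge charges are proportional to $Q_m$ and $\re[\hat f(\phi_0)Q]$, so $Q$ stays fixed as $\varepsilon$ varies. At $\varepsilon=0$ the Kerr-Newman solution is exact, and the topological terms only add $4\pi\alpha'f_1$ to its entropy. For general $\varepsilon$ the hair is $\varepsilon$ times (\ref{first}), up to $O(\alpha'^2)$, and the right side of (\ref{var}) is $\varepsilon\alpha'^2\cE/(4M^3)+O(\alpha'^3)$. We may therefore use the Kerr value $T=\sigma/[4\pi M(1+\sigma)]$ on the left. Integration from $\varepsilon=0$ to $1$ gives
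\begin{equation}
S=\pi(r_H^2+a^2)+4\pi\alpha'f_1+\frac{\pi\alpha'^2}{2M^2}\,\frac{1+\sigma}{\sigma}\,\cE+O(\alpha'^3).
\label{S}
\end{equation}

The scalar charges and dipole moments are defined by
\begin{equation}
\phi^i=\phi_0^i+\frac{D^i}{r}+\frac{P^i\cos\theta+\mathrm{const}}{r^2}+\dots
\end{equation}
A change of $\phi_0$ alters the free energy only through the surface term of the scalar kinetic energy, which equals $-\frac14D_i\,d\phi_0^i$. Hence\up{GKK} $D_i=4T\,\partial S/\partial\phi^i_0$ at fixed $M$, $J$ and conserved gauge charges. Fixing the latter means $\partial_iQ=-\re(Q\,\partial_i\hat f)/f_3$, and so $\partial_iq^2=-\alpha'\re v_i$. Since $\partial_iS$ is $O(\alpha')$, the Kerr-Newman temperature suffices, and (\ref{S}) yields
\begin{equation}
D_i=\frac{2\alpha'}{r_H^2+a^2}\,\re\!\left[(r_H-M)u_i+r_Hv_i\right]+\frac{\alpha'^2}{2M^3}\,\partial_i\cE+O(\alpha'^3).
\label{D}
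\end{equation}

For $Q=0$ we can also work directly with (\ref{eom}), since the metric has no $O(\alpha')$ correction. In normal coordinates about $\phi_0$ the coefficient $\psi_i$ of $\alpha'^2/M^4$ in the hair satisfies
\begin{equation}
-L\psi_i=\re(u^j\Psi)\,\re(\nabla_iu_j\,\cJ).
\end{equation}
The functions $1$ and $z=(r-1)x$ are annihilated by $L$. By Green's theorem the monopole and dipole coefficients of $\psi_i$ are then $-\langle L\psi_i\rangle$ and $-\langle zL\psi_i\rangle$. The first equals $\frac12\partial_i\cE$, which confirms (\ref{D}). The second gives
\begin{equation}
P_i=\frac{\alpha'}{\chi}V_0\,\im u_i+\frac{\alpha'^2}{2\chi M^2}\,\im\!\left[(V_+\bar u^j+V_-u^j)\nabla_iu_j\right]+O(\alpha'^3),
\label{P}
\end{equation}
with the real integrals $V_0=\langle iaz\cJ\rangle$, $V_-=\langle iaz\cJ\Psi\rangle$ and $V_+=\langle iaz\cJ\bar\Psi\rangle$.

It remains to compute the integrals. Those of rational functions follow from polar coordinates in the $(r,ax)$ plane. For integers with $n=n_1+n_2-2>0$,
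\begin{equation}
\langle\zeta^{-n_1}\bar\zeta^{-n_2}\rangle=\frac1{na}\int_0^{\vartheta/2}\!d\xi\,\cos[(n_1-n_2)\xi]\left(\frac{\cos^n\xi}{r_+^n}-\frac{\sin^n\xi}{a^n}\right).
\label{polar}
\end{equation}
This settles the terms that involve the gauge field:
\begin{equation}
\begin{aligned}
K_+&=\tfrac1{16}(1+t^2)(3-t^2),&\qquad N_+&=\tfrac14(1+t^2),\\
K_-&=\tfrac3{80}(5-10t^2+t^4),&N_-&=\tfrac1{12}(3-t^2).
\end{aligned}
\label{KN}
\end{equation}

For $I_\pm$ and $V_\pm$ we first remove from each source a part with a rational solution. Put $\ell=\zeta+m$ and $p=m+m^2/2$. Direct differentiation gives
\begin{equation}
\cJ=-LZ-W,\qquad iaz\cJ=-LZ_1+W_1,
\label{red}
\end{equation}
where
\begin{align}
Z&=\frac1\zeta+\frac1{\zeta^2}+\frac1{\zeta^3},\qquad
W=\frac6{\zeta^4}+\frac2{\zeta^3}=\partial_p^2\,\frac1{\ell^2}\Big|_{p=0},\nonumber\\
Z_1&=\frac{\bar\zeta^2-2\bar\zeta}{4\zeta^3}+\frac{\sigma^2}{\zeta^2}+\frac{1-4a^2}{4\zeta},\qquad
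W_1=a^2W-\frac4{\zeta^3}=\partial_p^2\,\frac{a^2+p}{\ell^2}\Big|_{p=0}.
\end{align}
The first decomposition is that of ref.~\cite{HPS}. It implies $\Psi=Z-\partial_p^2\Phi|_{p=0}$, where $\Phi$ is the regular decaying solution of $-L\Phi=\ell^{-2}$. We introduce
\begin{equation}
E_-(p,p')=\langle\Phi\,(\zeta+m')^{-2}\rangle,\qquad E_+(p,p')=\langle\Phi\,(\bar\zeta+m')^{-2}\rangle,
\end{equation}
and write $\mathcal{D}$ for $\partial_p^2\partial_{p'}^2$ taken at $p=p'=0$. From (\ref{green}) and (\ref{red}),
\begin{equation}
\begin{aligned}
I_-&=\langle Z(\cJ-W)\rangle+\mathcal{D}E_-,&\quad V_-&=\langle\cJ Z_1+ZW_1\rangle-\mathcal{D}[(a^2+p')E_-],\\
I_+&=\langle\bar Z(\cJ-W)\rangle+\mathcal{D}E_+,&V_+&=\langle\bar\cJ Z_1+\bar ZW_1\rangle-\mathcal{D}[(a^2+p')E_+].
\end{aligned}
\label{split}
\end{equation}

The function $\Phi$ is the generating function of ref.~\cite{HPS}. We need it in a form that can be integrated over the exterior. Write
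\begin{equation}
\ell=\sum_{k=1}^3A_kX_k,\qquad X=\left(\frac{1+x}2,\ \frac{1-x}2,\ \frac{r-r_+}{2\sigma}\right),\qquad A_3=2\sigma .
\end{equation}
In our case $A_{1,2}=r_++m\mp ia$, but for now let $A_1,A_2$ be any numbers with positive real parts. We claim that
\begin{equation}
\Phi=\int_0^\infty\frac{ds}{U},\qquad U=\Pi\sum_k\frac{A_kX_k}{1+A_ks},\qquad\Pi=\prod_k(1+A_ks).
\label{Phi}
\end{equation}
Indeed, $U=c_0+c_1(r-1)+c_2x$ where, with a dot for $\partial_s$,
\begin{equation*}
c_1=(1+A_1s)(1+A_2s),\quad 2c_2=(A_1-A_2)(1+A_3s),\quad 2c_0=(1+A_3s)\dot c_1-A_3c_1 .
\end{equation*}
Using $\dot c_1^2-2c_1\ddot c_1=(A_1-A_2)^2$ we find
\begin{equation}
U^3L\frac1U=2\left[c_2^2-\sigma^2c_1^2-c_0c_1(r-1)+c_0c_2x\right]=\dot\Pi U-2\Pi\dot U ,
\end{equation}
that is, $L(1/U)=\partial_s(\Pi/U^2)$. The real part of $U/\Pi$ is positive on and outside the horizon, and $U\simeq A_1A_2(r-r_-)s^2$ at large $s$. The integral is therefore regular and falls off as $1/r$. Since $\Pi/U^2$ equals $\ell^{-2}$ at $s=0$ and vanishes at $s=\infty$, the claim follows.

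Now consider $E=\langle\Phi\,\ell'^{-2}\rangle$ for a second form $\ell'=\sum A'_kX_k$ with $A_3'=A_3$. By (\ref{green}) it is symmetric in $\ell$ and $\ell'$. It is holomorphic in $A_{1,2}$ and $A'_{1,2}$, so we may take these positive and continue afterwards. The variables $Y_k=A'_kX_k/\ell'$ map the exterior onto the triangle $Y_k\ge0$, $\sum Y_k=1$, with $dY_1dY_2=A_1'A_2'\,dr\,dx/(2\ell'^3)$. With $\tau_k=A'_k(s+1/A_k)$ we have $U=\Pi\ell'\sum Y_k/\tau_k$ and $\tau_1\tau_2\tau_3=\Pi A_1'A_2'/(A_1A_2)$. The integral of $(\sum Y_k/\tau_k)^{-1}$ over the triangle is the second divided difference of $\xi\ln\xi$ at the points $1/\tau_k$. Therefore
\begin{equation}
E=-\frac1{A_1A_2}\int_0^\infty ds\,\sum_k\frac{\ln\tau_k}{\prod_{l\ne k}(\tau_k-\tau_l)} .
\label{Es}
\end{equation}

The differences $\tau_k-\tau_l$ are linear in $s$. For every cyclic order $(k,l,n)$ one finds
\begin{gather}
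\partial_s\ln\frac{\tau_k-\tau_l}{\tau_k-\tau_n}=\frac{w}{A_1A_2(\tau_k-\tau_l)(\tau_k-\tau_n)},\nonumber\\
w=A_1'A_2'(A_1-A_2)-A_1A_2(A_1'-A_2')+A_3(A_1'A_2-A_1A_2').
\end{gather}
Thus $wE$ is the integral along the ray $\tau(s)$ of the one-form
\begin{equation}
\omega(\tau)=\sum_{(kl)}\ln\frac{\tau_l}{\tau_k}\;d\ln(\tau_k-\tau_l),\qquad
d\omega=\sum_{(kl)}d\ln\tau_l\wedge d\ln\tau_k ,
\end{equation}
where $(kl)$ runs over $(12),(23),(31)$. The form is regular at $\tau_k=\tau_l$.

A variation of $A'_k$ shifts $\ln\tau_k$ by an amount independent of $s$. By Stokes' theorem it changes $wE$ by the end-point terms $\omega(A')-\omega(A'/A)$, with ratios taken componentwise, plus the flux of $d\omega$ through the swept strip. Along the ray $\ln\tau_k$ increases by $\ln A_k$ plus a divergent constant common to all $k$, which cancels in the cyclic sum. The flux is therefore $\sum_{(kl)}(\ln A_k\,d\ln A'_l-\ln A_l\,d\ln A'_k)$. Exchanging primed and unprimed variables, under which $wE$ is odd, we arrive at
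\begin{equation}
d(wE)=\omega(A/A')-\omega(A)-\sum_{(kl)}\left(\ln A'_k\,d\ln A_l-\ln A'_l\,d\ln A_k\right)
\label{key}
\end{equation}
at fixed $A'$ and $A_3$. All derivatives of $wE$ are thus elementary.

We return to $A_{1,2}=\rho\mp ia$ with $\rho=r_++m$. For $E_-$ we have $A'_{1,2}=\rho'\mp ia$ and $w=4ia(p-p')$. For $E_+$ we have $A'_{1,2}=\rho'\pm ia$ and $w=-4ia(2a^2+p+p')$. Setting $wE_\pm=-2i\nu_\pm$ gives
\begin{equation}
E_-=-\frac{\nu_-}{2a(p-p')},\qquad E_+=\frac{\nu_+}{2a(2a^2+p+p')}.
\label{Epm}
\end{equation}
Let $\eta=\ln(A_2/A_3)$, $\eta'=\ln(A_2'/A_3)$ and $\kappa=iae^{-i\vartheta}$. Since $A_1(A_2-A_3)=2(p+\kappa)$, eq.~(\ref{key}) becomes
\begin{equation}
\partial_m\nu_\pm=\im\!\left[-\frac{(1+m)\,\eta}{p+\kappa}+(\eta-\eta')\left(\frac1{A_1}-\frac1{\rho\pm\rho'}+\frac1{A_2-A_2'}\right)\right].
\label{dnu}
\end{equation}
With $\beta=1/(r_++ia)=(1-it)/2$, the expansion of $\eta$ is
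\begin{align}
\eta={}&\lambda+\tfrac i2\vartheta+\beta p-\tfrac12\beta(1+\beta)p^2+\tfrac16\beta(3+3\beta+2\beta^2)p^3\nonumber\\
&-\tfrac18\beta(5+5\beta+4\beta^2+2\beta^3)p^4+\dots
\label{eta}
\end{align}

For the lower sign the last two fractions in (\ref{dnu}) cancel, and $\nu_-$ vanishes at $m=m'$. We integrate from $m'$ to $m$ and expand the second term about $\rho_c=(\rho+\rho')/2$ in powers of $\delta=m-m'$:
\begin{equation}
-\nu_-=\im\!\int_{p'}^p\frac{\eta\,dp}{p+\kappa}
+\frac{a\,\delta^3}{6(\rho_c^2+a^2)^2}\left[1+\frac{(2\rho_c^2-a^2)\,\delta^2}{5(\rho_c^2+a^2)^2}\right]+O(\delta^7).
\end{equation}
The remainder does not survive $\mathcal{D}$. Let $g_n$ be the coefficient of $p^n$ in $\im[\eta/(p+\kappa)]$, read off from (\ref{eta}). Using $\partial_p^2=\partial_m^2-\partial_m$ at $m=0$, we get
\begin{align}
\mathcal{D}E_-&=\frac{2g_4}{5a}-\frac{(1+t^2)^2(83+t^2)}{960}\nonumber\\
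&=\frac{\vartheta\sin5\vartheta-2\lambda\cos5\vartheta}{5a^6}-\frac{(1+t^2)^2(102-775t^2+398t^4-5t^6)}{1920\,t^4},\\
\mathcal{D}(p'E_-)&=\frac{g_3}{2a}+\frac{5(1+t^2)^2}{96}\nonumber\\
&=-\frac{\vartheta\cos4\vartheta+2\lambda\sin4\vartheta}{4a^5}+\frac{(1+t^2)(3-49t^2-31t^4+21t^6)}{192\,t^4}.
\end{align}

For the upper sign write $\nu_+=\sum\nu_{kl}\,p^kp'^l$, with $\nu_{kl}=\nu_{lk}$. The constant $\nu_{00}$ follows from varying the spin at $m=m'=0$, where $A'_1=A_2$ and $A_2'=A_1$. The function $wE$ is homogeneous of degree zero in $(A,A')$, so $A_3$ may be scaled to a constant. It is odd under $A\leftrightarrow A'$ and under $1\leftrightarrow2$, so its total differential on this family is twice (\ref{key}). With $1-A_3/A_2=ite^{-i\vartheta}$ this gives
\begin{equation}
d\nu_{00}=\vartheta\,d\ln t-2\,\im\!\left[(\lambda+\tfrac i2\vartheta)\,d\ln(1-A_3/A_2)\right]=2\lambda\,d\vartheta .
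\end{equation}
By (\ref{Epm}) $\nu_{00}$ vanishes at $a=0$. In terms of Clausen's function $\mathrm{Cl}_2(\xi)=\sum_{n\ge1}n^{-2}\sin n\xi$,
\begin{equation}
\nu_{00}=2\int_0^\vartheta d\xi\,\ln\frac{\cos(\xi/2)}{\cos\xi}=2\,\mathrm{Cl}_2(\pi-\vartheta)-\mathrm{Cl}_2(\pi-2\vartheta).
\end{equation}

The other coefficients come from expanding (\ref{dnu}) to first order in $m$ and second order in $m'$, with $\eta-\eta'=i\vartheta+\ln(1+\beta m)-\ln(1+\bar\beta m')$. We abbreviate $\gamma=1/(2r_+)$ and $y=1/(2a^2)$, so that $\gamma=(1-\sigma)y$, $\gamma^2=2\gamma y-y/2$ and $t=2a\gamma$. Then
\begin{align}
\nu_{10}&=\sigma\lambda/a-\gamma\vartheta,\nonumber\\
\nu_{11}&=\vartheta\left(\gamma^2-\tfrac y2\right)+t\left(y-\tfrac12\right),\nonumber\\
2\nu_{20}&=-2\sigma\lambda/a+\vartheta\left(\gamma^2+2\gamma-\tfrac y2\right)+ty,\nonumber\\
2\nu_{21}&=-\vartheta\left(2\gamma^3+\gamma^2-\tfrac y2\right)+t\left(1-\tfrac\gamma2-\gamma^2-y\right),\nonumber\\
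2\nu_{22}&=\vartheta\left(3\gamma^4+2\gamma^3+\tfrac12\gamma^2-\tfrac34y^2-\tfrac y4\right)\nonumber\\
&\quad+t\left(6\gamma y^2-\gamma y+\tfrac y2+\gamma^2+\gamma-1\right).
\end{align}
Expanding the denominator in (\ref{Epm}), and using the symmetry in $p$ and $p'$ for the second relation, we obtain
\begin{gather}
\mathcal{D}E_+=\frac2a\left[6y^5\nu_{00}-6y^4\nu_{10}+2y^3(\nu_{20}+\nu_{11})-2y^2\nu_{21}+y\,\nu_{22}\right],\nonumber\\
\mathcal{D}[(a^2+p')E_+]=\nu_{22}/a .
\end{gather}

The four remaining terms of (\ref{split}) are sums of the integrals (\ref{polar}):
\begin{align}
\langle Z(\cJ-W)\rangle&=\frac{133-6265t^2+2191t^4-51t^6}{6720},\nonumber\\
\langle\bar Z(\cJ-W)\rangle&=\gamma-\tfrac32\gamma^2-\tfrac32\gamma^3-3\gamma^4+\tfrac y4(1+\gamma+3y)\nonumber\\
&\quad-\frac\vartheta a\left(3\gamma^4+2\gamma^3+\tfrac12\gamma^2+\tfrac34y^2+\tfrac y4\right),\nonumber\\
\langle\cJ Z_1+ZW_1\rangle&=\frac{9r_+^2}7-\frac{81r_+}{14}+\frac{127}{15}-\frac{3943}{840\,r_+}+\frac{125}{168\,r_+^2},\nonumber\\
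\langle\bar\cJ Z_1+\bar ZW_1\rangle&=\frac{\nu_{22}}a-\frac{\sigma t^2}2 .
\end{align}
Adding the pieces we find, for every $0<\chi<1$,
\begin{align}
I_+={}&\frac{6\,\mathrm{Cl}_2(\pi-\vartheta)-3\,\mathrm{Cl}_2(\pi-2\vartheta)}{8\chi^{11}}
-\frac{\sigma(3+2\chi^2)\lambda}{4\chi^{10}}-\frac{\sigma(1-\sigma)^3(3+\sigma)\vartheta}{4\chi^{11}}\nonumber\\
&+\frac{13-14\chi^2+4\chi^4-7\chi^6+8\chi^8-\sigma(13-9\chi^2-8\chi^6+4\chi^8)}{8\chi^{10}},\label{Ip}\\[2mm]
I_-={}&\frac{\vartheta\sin5\vartheta-2\lambda\cos5\vartheta}{5\chi^6}\nonumber\\
&-\frac{714-3997t^2-7616t^4+12642t^6-1666t^8+67t^{10}}{13440\,t^4},\label{Im}\\[2mm]
V_0={}&\frac{\sigma^3}{1+\sigma}-\frac12,\qquad\qquad V_+=-\frac{\sigma t^2}2,\\[2mm]
V_-={}&\frac{\vartheta\cos4\vartheta+2\lambda\sin4\vartheta}{4\chi^5}-\frac{\vartheta\sin5\vartheta-2\lambda\cos5\vartheta}{5\chi^4}+\frac{9\sigma(2\sigma-5)}{14}\nonumber\\
&-\frac1{64t^4}+\frac{217}{480t^2}+\frac{1021}{1680}-\frac{35t^2}{32}+\frac{89t^4}{1344}.\label{Vm}
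\end{align}
Together with (\ref{E}) and (\ref{KN}), these functions make (\ref{S}), (\ref{D}) and (\ref{P}) explicit for any number of moduli and any threshold functions.

The simplest example is the tree-level heterotic string, with a dilaton $\phi$, an axion $b$, $h=\mathrm{diag}(1,e^{-2\phi})$ and $f=(e^\phi-ib)/8$. For its neutral black holes (\ref{L}) is known to capture all $O(\alpha'^2)$ effects\up{CR2}. At $\phi_0=0$ we have $u\cdot u=0$, $u\cdot\bar u=\frac12$ and $\nabla_iu_j=2u_iu_j$, so that up to $O(\alpha'^3)$
\begin{align}
D_\phi&=2\pi\alpha'T+\frac{\alpha'^2}{4M^3}\,I_+,\qquad
P_b=\alpha'\,\frac{1+\sigma-2\sigma^3}{4\chi(1+\sigma)}+\frac{\alpha'^2\sigma t^2}{8\chi M^2},\nonumber\\
S&=2\pi M^2(1+\sigma)+\frac{\pi\alpha'}2+\frac{\pi\alpha'^2}{8M^2}\,\frac{1+\sigma}\sigma\,I_+ .
\label{het}
\end{align}

The limit of slow rotation provides independent tests. All negative powers of $\chi$ cancel, leaving
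\begin{align}
I_+&=\frac{73}{480}+\frac{1193}{35840}\chi^2+\frac{82751}{3225600}\chi^4+\dots,&V_+&=-\frac{\chi^2}8+\dots,\nonumber\\
I_-&=\frac{73}{480}-\frac{5897}{35840}\chi^2+\dots,&V_-&=-\frac{79\chi^2}{336}+\dots
\end{align}
The value $73/480$, the difference $I_+-I_-\simeq709\chi^2/3584$ and the leading terms of $V_\pm$ also follow from direct integration of the known profile\up{CKO,KT}
\begin{equation*}
\Psi=\frac1{2r}+\frac1{2r^2}+\frac2{3r^3}+\frac{5iax}{8r^2}\left(1+\frac2r+\frac{18}{5r^2}\right)+O(a^2).
\end{equation*}
A stronger test is the shift of the temperature at fixed $M$ and $J$. From (\ref{het}),
\begin{align}
\delta T&=\frac{\alpha'^2(1-t^2)^2}{128\pi M^5}\,\frac d{d\chi}\!\left(\frac{\chi I_+}{1-t^2}\right)\nonumber\\
&=\frac{\alpha'^2}{128\pi M^5}\left(\frac{73}{480}+\frac{2965}{21504}\chi^2+\frac{228349}{1290240}\chi^4+\dots\right).
\end{align}
These are the coefficients in eq.~(46) of ref.~\cite{CR2}, found there by solving for the corrected metric.

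The gauge sector can be tested by adding an electric charge with $\hat f$ a negative multiple of $f$. In the entropy, $\alpha'^2I_+$ is then replaced by $\alpha'^2I_++4\alpha'q^2K_++4q^4N_+$. The last term gives $\pi q^4/(4\sigma M^2)$, which is the leading difference between the Kerr-Sen\up{Sen} and Kerr-Newman entropies. The middle term reproduces, at order $q^2$, the correction for the supersymmetric coupling in eq.~(3.16) of ref.~\cite{HPS}.

The opposite limit $\sigma\to0$ is out of reach of a truncated series. With $\Cat=\mathrm{Cl}_2(\pi/2)=0.91596\ldots$, eqs.~(\ref{Ip}) and (\ref{Im}) give
\begin{equation}
I_+=\frac{3\Cat+2}4+2\sigma\ln\sigma+O(\sigma),\qquad
I_-=\frac\pi{10}-\frac3{280}+2\sigma\ln\sigma+O(\sigma).
\label{log}
\end{equation}
Denoting real and imaginary parts by $R$ and $I$, we see that $\cE$ tends to
\begin{align}
\cE_{\rm ext}={}&\left(\frac{3\Cat}8+\frac\pi{20}+\frac{137}{560}\right)u_R^2+\frac{u_R\cdot v_R}{10}+\frac{v_R^2}3\nonumber\\
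&+\left(\frac{3\Cat}8-\frac\pi{20}+\frac{143}{560}\right)u_I^2+\frac{2\,u_I\cdot v_I}5+\frac{v_I^2}6 .
\end{align}
The brackets equal $0.745$ and $0.442$ to three decimals, so this quadratic form is positive definite.

The pole of (\ref{S}) at $\sigma=0$ disappears when $T$ is used as a variable instead of $M$. At fixed $T$, $J$ and $Q$, the last term of (\ref{S}) shifts the free energy $M-TS$ by $-\alpha'^2\cE/(8M^3)$. The shift of the mass is obtained by acting with $1-T\partial_T$, and by (\ref{log}) the derivative term vanishes as $T\to0$. The zero-temperature limit therefore lies at
\begin{equation}
\frac{J^2}{M^2}+q^2=M^2+\frac{\alpha'^2}{2M^2}\,\cE_{\rm ext}.
\label{ext}
\end{equation}
Any nonzero hair thus enlarges the allowed range of spin and charge, in line with the general arguments of ref.~\cite{CLR}. For the neutral heterotic black hole
\begin{equation}
\frac J{M^2}\bigg|_{\rm ext}=1+\frac{3\Cat+2}{64}\,\frac{\alpha'^2}{M^4}\simeq1+0.0742\,\frac{\alpha'^2}{M^4}.
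\end{equation}
This confirms the sign proposed in ref.~\cite{CR2} and replaces the estimate $0.043$, which came from a fit without the logarithm of (\ref{log}). For a single scalar with $h=1$ and coupling $\alpha\phi\,\mathcal{G}$ or $\alpha\phi\,\mathcal{P}$, the coefficients of $\alpha^2/M^4$ in $J/M^2$ are, respectively,
\begin{equation}
\frac{3\Cat}2+\frac\pi5+\frac{137}{140}\simeq2.981,\qquad
\frac{3\Cat}2-\frac\pi5+\frac{143}{140}\simeq1.767 .
\end{equation}

Note that (\ref{ext}) is the $T\to0$ limit of the coefficient of $\alpha'^2$, and does not assert that a regular extremal horizon exists. Indeed, (\ref{log}) implies a term $\pi\alpha'^2u_R^2M^{-2}\ln(MT)$ in the entropy at fixed $T$ and $J$. It is the thermodynamic counterpart of the logarithmic growth of the scalars on the horizon\up{HPS,LHY}, and it shows that the expansion is not uniform in $T$ when the Gauss-Bonnet coupling is active.

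The hair remains secondary\up{CPW} at this order, since (\ref{D}) and (\ref{P}) contain only the conserved charges and the asymptotic values of the scalars. Its dependence on the spin, however, changes in character. The first-order scalar charges of a neutral hole vanish with the temperature, whereas the second-order terms tend to $\alpha'^2\partial_i\cE_{\rm ext}/(2M^3)$. For the heterotic dilaton this limit is $(3\Cat+2)\alpha'^2/(16M^3)$.

\begin{thebibliography}{99}
\bibitem{AGN} I. Antoniadis, E. Gava and K. S. Narain, Nucl. Phys. B383 (1992) 93.
\bibitem{CKO} B. Campbell, M. Duncan, N. Kaloper and K. A. Olive, Phys. Lett. B251 (1990) 34.\\
B. Campbell, N. Kaloper and K. A. Olive, Phys. Lett. B285 (1992) 199.
\bibitem{MS} S. Mignemi and N. R. Stewart, hep-th/9206018.
\bibitem{KT} P. Kanti and K. Tamvakis, ``Classical moduli $O(\alpha')$ hair'', hep-th/9504031.
\bibitem{PS} K. Prabhu and L. C. Stein, Phys. Rev. D98 (2018) 021503.
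\bibitem{CR1} P. A. Cano and A. Ruip\'erez, JHEP 05 (2019) 189, arXiv:1901.01315.
\bibitem{HPS} P.-J. Hu, Y. Pang and R. J. Saskowski, ``Four-derivative Kerr and Kerr-Sen at arbitrary spin'', arXiv:2612.06924.
\bibitem{LiHY} D. Li, J. Hu and N. Yunes, arXiv:2610.37515.
\bibitem{CR2} P. A. Cano and A. Ruip\'erez, ``String gravity in $D=4$'', arXiv:2111.04750.
\bibitem{LCY} K. K.-H. Lam, A. K.-W. Chung and N. Yunes, arXiv:2510.05208.
\bibitem{LHY} K. K.-H. Lam, G. T. Horowitz and N. Yunes, arXiv:2608.05268.
\bibitem{NH} B. Chen and L. C. Stein, Phys. Rev. D97 (2018) 084012.\\
P. A. Cano and M. David, arXiv:2303.13286.
\bibitem{RS} H. S. Reall and J. E. Santos, JHEP 04 (2019) 021, arXiv:1901.11535.
\bibitem{CLR} C. Cheung, J. Liu and G. N. Remmen, JHEP 10 (2018) 004, arXiv:1801.08546.\\
G. Goon and R. Penco, Phys. Rev. Lett. 124 (2020) 101103.
\bibitem{GKK} G. W. Gibbons, R. Kallosh and B. Kol, Phys. Rev. Lett. 77 (1996) 4992.
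\bibitem{Sen} A. Sen, Phys. Rev. Lett. 69 (1992) 1006.
\bibitem{CPW} S. Coleman, J. Preskill and F. Wilczek, Nucl. Phys. B378 (1992) 175.
\end{thebibliography}
\end{document}
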